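\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Stochastic Chemostat Models with Many Competitors:
Coexistence of Arbitrarily Many Species on One Nutrient
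and Characterization of the Survivors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats $n$ species competing for one nutrient in a chemostat perturbed by linear white noise. Without noise, Monod species with distinct break-even concentrations leave at most one survivor. We show that any amount of noise in the nutrient equation removes every bound on their number. For each dilution rate, input concentration, positive noise intensity, and $n$, there is an open set of Monod parameters for which all $n$ species coexist: from every positive initial value, the transition probability converges exponentially fast to an invariant measure under which all species are present. The removal rates may all be equal, and the species equations need not contain noise. The result follows from a threshold theorem for closely matched competitors with general response functions and a large input concentration. Such communities are indexed by a vector $q\in\R^n$. If $q$ is positive, all species coexist in proportions close to $q$. Otherwise an explicit linear program selects the survivors, and the other species die out exponentially fast. The proof separates $n$ time scales, one for each of the first $n$ moments of the nutrient concentration.
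\end{abstract}

\section{Introduction}\label{sec:int}
We ask how many species a single nutrient can sustain in a randomly perturbed chemostat. The chemostat is the basic model of continuous microbial culture and of biological wastewater treatment; see \cite{SW}. With $n$ competitors and yields scaled to one, its equations are
\begin{equation}\label{ode}
\begin{cases}
\dot S=D(S_0-S)-\sum_{i=1}^n f_i(S)X_i,\\
\dot X_i=X_i\big(f_i(S)-D_i\big),\qquad i=1,\dots,n.
\end{cases}
\end{equation}
Here $S$ and $X_i$ are the concentrations of the nutrient and of species $i$, $S_0$ is the input concentration, $D$ is the dilution rate, and $D_i$ is the removal rate of species $i$. The classical response functions are those of Monod,
\begin{equation}\label{monod}
f_i(s)=\frac{m_is}{K_i+s}.
\end{equation}
For these, competitive exclusion is a theorem \cite{HHW,Hsu}: if the break-even concentrations $\lambda_i$, given by $f_i(\lambda_i)=D_i$, are distinct, then at most one species survives. Natural plankton communities are far more diverse, and Hutchinson \cite{Hut} proposed environmental fluctuations as the reason.

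The usual stochastic version of \eqref{ode} is
\begin{equation}\label{sde}
\begin{cases}
dS=\Big(D(S_0-S)-\sum_{i=1}^n f_i(S)X_i\Big)dt+\sigma_0S\,dW_0,\\
dX_i=X_i\big(f_i(S)-D_i\big)dt+\sigma_iX_i\,dW_i,\qquad i=1,\dots,n,
\end{cases}
\end{equation}
with independent standard Brownian motions $W_0,\dots,W_n$. For $n=1$, Nguyen, Nguyen, and Yin \cite{NNY} classified the long-time behavior by the sign of one number, allowing also for regime switching. They name the coexistence of interacting species as one of the two basic questions about systems of this type.

For $n\ge2$, work on \eqref{sde} and its variants has mostly given conditions under which some form of exclusion survives the noise \cite{IW,WJW,XYZ}. In the opposite direction, two competitors can coexist under periodic forcing \cite{Smith}, under random switching \cite{BL}, and under white noise when the resource is an algebraic function of the densities \cite{HN20}. Coexistence of three Monod species in a periodic chemostat was obtained by combining analysis with numerics \cite{LP,WZ,HS}, and \cite{WZ} also gives sufficient conditions for $n$ species. Armstrong and McGehee \cite{AM} constructed special deterministic models with any number of species on four resources. Levins \cite{Lev} suggested that the statistical moments of a fluctuating resource can act as separate resources. The small-fluctuation theory of Chesson \cite{Che} retains the mean and the variance, and Richardson, Engelst\"adter, and Letten \cite{REL} recently developed the partitioning of higher moments into an explanation of multispecies coexistence. This is the mechanism at work below. To our knowledge, it has not previously been proved to sustain arbitrarily many species in \eqref{sde}, where the species themselves determine the law of the nutrient.

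We prove that for all positive $D,S_0,\sigma_0$ and every $n$, an open set of Monod communities of size $n$ coexists globally. We also determine who survives on the other side of the coexistence threshold. The general criteria of \cite{SBA,HN18,Ben} require the invasion rates of all ergodic measures on the boundary. In our problem these measures are not explicit, and the decisive growth rates can be as small as $S_0^{-(n-1)}$. We therefore work in the interior of the state space and never identify a boundary measure.

Section \ref{sec:thr} states the results, and Section \ref{sec:ex} works out examples. Section \ref{sec:pf} contains the multiscale analysis and the proofs of the main theorems. Section \ref{sec:con} discusses their scope. Auxiliary statements are proved in two appendices.

\section{Characterization of Long-Time Behavior}\label{sec:thr}
Write $\R_+=[0,\infty)$, $\R^{n+1,\circ}_+=(0,\infty)^{n+1}$, and $\kappa=\sigma_0^2/2$. Initial values are denoted by $(s,x)$, the transition probability of \eqref{sde} by $P(t,s,x,\cdot)$, and its generator by $\op$. The following assumption is always in force.

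\begin{asp}\label{a1}{\rm
The constants $D,S_0,D_i,\sigma_0$ are positive, $\sigma_1,\dots,\sigma_n\ge0$, and $n\geq2$. Each $f_i:\R_+\to\R_+$ is bounded, Lipschitz, real analytic on $(0,\infty)$, and satisfies $f_i(0)=0$.}
\end{asp}

We first record a routine fact, proved in Appendix \ref{apA}.

\begin{thm}\label{thm0}
For each initial value in $\R^{n+1,\circ}_+$, system \eqref{sde} has a unique global solution in $\R^{n+1,\circ}_+$, and this solution is a Markov--Feller process. For large $c_0$, the function $U=c_0(s+\sum_ix_i)-\ln s$ is positive and satisfies $\op U\le C-cU$ for some $C,c>0$.
\end{thm}

\begin{defn}
The species \emph{coexist} if there are an invariant probability measure $\nu^*$ on $\R^{n+1,\circ}_+$ and a constant $c>0$ such that
$$\lim_{t\to\infty}e^{ct}\|P(t,s,x,\cdot)-\nu^*\|_{TV}=0\quad\text{for all }(s,x)\in\R^{n+1,\circ}_+ .$$
\end{defn}

We study competitors whose break-even concentrations lie near a common level. Choose units so that this level and $D$ both equal $1$, and put
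$$\delta=1/S_0 .$$
The shapes of the response functions are fixed bounded continuous functions $\varphi_1,\dots,\varphi_n$ on $\R_+$. They are smooth with positive derivative on $(0,\infty)$, and $\varphi_i(0)=0$, $\varphi_i(1)=1$. Fix also $q\in\R^n$, whose entries may be negative. Set
$$v_{il}=\frac{\varphi_i^{(l)}(1)}{l!},\qquad \beta=\sum_iq_iv_{i1},\qquad M_l(y)=\sum_i(y_i-q_i)v_{il},\quad l\ge0 .$$

\begin{asp}\label{a2}{\rm
We have $\sum_iq_i=1$ and $\beta>0$, and the following hold for $1\le k\le n$.
\begin{enumerate}
\item[(1)] For every set $I$ of $k$ species,
$$\det(v_{il})_{i\in I,\,0\le l<k}\cdot\det(v_{il})_{i\in I,\,1\le l\le k}>0.$$
\item[(2)] Every $y\in\R^n$ with $M_0(y)=\dots=M_{k-1}(y)=0$ has at least $k$ nonzero entries.
\end{enumerate}}
\end{asp}

Condition (1) holds for Monod functions with distinct half-saturation constants (Example \ref{ex1}). Given (1), condition (2) only excludes $q$ from finitely many hyperplanes through the origin.

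The vector $q$ determines the heights of the response functions as follows. Fix a compact interval $J\subset[\frac12,\frac32]$, with $1$ in its interior, on which $\sum_iq_i\varphi_i'>0$. Define
\begin{equation}\label{pi}
b(s)=1-\delta s-\sum_iq_i\varphi_i(s),\qquad
\pi_\delta(ds)\propto \frac{\1_J(s)}{s^2}\exp\Big(\int_1^s\frac{b(r)}{\kappa\delta r^2}dr\Big)ds,\qquad
\mu_i=\frac1{\pi_\delta(\varphi_i)},
\end{equation}
where $\pi_\delta$ is a probability measure. We consider all systems \eqref{sde} with $D=1$, $S_0=1/\delta$, and
\begin{equation}\label{tol}
\sup_{s\geq0}|f_i(s)-\mu_i\varphi_i(s)|\le\delta^n,\qquad |D_i-1|\le\delta^n,\qquad \sigma_i^2\le\delta^{n+1},\qquad 1\le i\le n .
\end{equation}

The outcome is read off from the nested polytopes
$$P_k=\{y\in\R^n_+: M_0(y)=\dots=M_{k-1}(y)=0\},\qquad k_*=\max\{k\le n:P_k\ne\emptyset\}.$$
They do not depend on $\delta$, and $P_1$ is the unit simplex. We have $k_*=n$ exactly when all $q_i>0$, and then we put $y^*=q$. If $k_*<n$, the affine function $M_{k_*}$ has no zero on $P_{k_*}$, and we let $y^*$ solve the linear program
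\begin{equation}\label{lp}
\text{minimize } |M_{k_*}(y)|\ \text{ over } y\in P_{k_*}.
\end{equation}

\begin{thm}\label{main}
Let $\sigma_0>0$ be arbitrary and let Assumption \ref{a2} hold. There are $\delta_0,c>0$ such that the following statements are true for $\delta<\delta_0$, for every system satisfying \eqref{tol}, and for every initial value in $\R^{n+1,\circ}_+$.
\begin{itemize}
\item If $k_*=n$, the $n$ species coexist.
\item If $k_*<n$, the solution $y^*$ of \eqref{lp} is unique and has exactly $k_*$ positive entries. Whenever $y_j^*=0$,
\begin{equation}\label{ext}
\limsup_{t\to\infty}\frac{\ln X_j(t)}t\le-c\,\delta^{k_*}\quad\text{a.s.}
\end{equation}
\item In both cases, for each $p\ge1$ there is a constant $C_p$, independent of $\delta$, such that
\begin{equation}\label{conc}
\limsup_{T\to\infty}\frac1T\int_0^T\Big(\Big|\frac{X(t)}{S_0}-y^*\Big|\wedge1\Big)^pdt\le C_p\delta^p\quad\text{a.s.}
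\end{equation}
\end{itemize}
\end{thm}

In the original units we obtain the result announced in the introduction.

\begin{thm}\label{thmM}
Consider \eqref{sde} with the Monod functions \eqref{monod}. For any $D,S_0,\sigma_0>0$ and any $n\ge2$, there are $\eps>0$ and a nonempty open set of parameters $(m_i,K_i)_{i\le n}\in(0,\infty)^{2n}$ on which all $n$ species coexist, provided that $|D_i-D|\le\eps$ and $0\le\sigma_i\le\eps$ for $1\le i\le n$.

Moreover, given $D$, $\sigma_0$, and any distinct $K_1,\dots,K_n>0$, the open set can be chosen to contain a point with these half-saturation constants as soon as $S_0$ is large enough.
\end{thm}

\begin{rem}
Theorem \ref{thmM} includes the case $D_i=D$, $\sigma_1=\dots=\sigma_n=0$. This is the model of \cite{HHW} with a single Brownian motion, of arbitrarily small intensity, acting on the nutrient. Since $q$ can be any generic point of the simplex, \eqref{conc} shows that the relative abundances can also be prescribed to any accuracy.
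\end{rem}

\section{Examples}\label{sec:ex}

\begin{exam}\label{ex1}
Let $\varphi_i(s)=(1+K_i)s/(K_i+s)$ with $0<K_1<\dots<K_n$, and put $\zeta_i=-1/(1+K_i)$. Then $v_{i0}=1$ and $v_{il}=(1+\zeta_i)\zeta_i^{l-1}$ for $l\ge1$, so $v_{il}$ is a monic polynomial of degree $l$ in $\zeta_i$. The first determinant in Assumption \ref{a2}(1) is therefore the Vandermonde determinant of $(\zeta_i)_{i\in I}$. The second is the same determinant times $\prod_{i\in I}(1+\zeta_i)>0$. Hence the condition holds.
\end{exam}

\begin{exam}\label{ex2}
In Example \ref{ex1}, put $c_i=K_i/(1+K_i)$. Laplace's method gives $\pi_\delta(s-1)=O(\delta)$ and $\pi_\delta((s-1)^2)=\kappa\delta/\beta+O(\delta^2)$, while the higher moments of $s-1$ are $O(\delta^2)$. Solving $\varphi_i(\lambda_i)=\pi_\delta(\varphi_i)$ yields
$$\lambda_j-\lambda_i=(c_j-c_i)\frac{\kappa\delta}\beta+O(\delta^2).$$
Thus, with the noise switched off, species $1$ would exclude all the others. With the noise on and $n=2$, Theorem \ref{main} gives three outcomes. Species $1$ wins if $\beta<c_1$, both coexist if $c_1<\beta<c_2$, and species $2$ wins if $\beta>c_2$.
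\end{exam}

\begin{exam}
Take $n=3$ in Example \ref{ex2}. Only species $1$ survives if $\beta<c_1$, and only species $3$ if $\beta>c_3$. If $c_1<\beta<c_3$, then $P_2$ is a segment on a line through $q$, and $y^*$ is its point nearest to $q$. All three species coexist if $q$ is positive. The survivors are $\{1,3\}$ if $q_2<0$. In the remaining case they are $\{1,2\}$ for $\beta<c_2$ and $\{2,3\}$ for $\beta>c_2$.
\end{exam}

\section{Separation of Time Scales}\label{sec:pf}
We begin with an outline. The nutrient relaxes on the time scale $\delta$ and stays within about $\sqrt\delta$ of $1$. We split the logarithms of the abundances into modes $\xi_1,\dots,\xi_n$, where $\xi_k$ is driven, to leading order, by the $k$th Hermite polynomial of the nutrient fluctuation. Proposition \ref{pr1} shows that the effective drift of $\xi_k$ is a negative multiple of $\delta^{k-1}M_{k-1}$. This pushes the community from $P_{k-1}$ to $P_k$. The descent either reaches $P_n=\{q\}$ or stops at a vertex of $P_{k_*}$.

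The difficulty is that the instantaneous drift of $\xi_k$ has size $\delta^{k/2}$, whereas its average is needed with an error $O(\delta^k)$, uniformly up to the boundary. We obtain this accuracy by carrying the perturbed test function method \cite{Kus} to all orders.

Put $u=s-1$, $\omega=|u|+\sqrt\delta$, and
$$y_i=\delta\mu_ix_i,\qquad \ell_i=\ln y_i,\qquad B=\sum_iy_i=1+M_0,\qquad g_i=\mu_i\varphi_i-1 .$$
With $\partial_i=\partial/\partial\ell_i$, the generator becomes
\begin{equation}\label{gen}
\op=\frac{a}{\delta}\,\partial_s+\kappa s^2\partial_s^2+\sum_i\hat g_i(s)\partial_i+\frac12\sum_i\sigma_i^2\partial_i^2,
\end{equation}
where, by \eqref{tol}, $\hat g_i=f_i-D_i-\sigma_i^2/2=g_i+O(\delta^n)$ and
\begin{equation}\label{drift}
a=1-\delta s-\sum_i\frac{y_if_i(s)}{\mu_i}=b(s)-\sum_i(y_i-q_i)\varphi_i(s)+O(\delta^nB).
\end{equation}
The Taylor series of the last sum at $s=1$ is $\sum_lM_l(y)u^l$.

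From now on $\delta$ is small. Unless stated otherwise, positive constants $c,C$ and the constants in $O(\cdot)$ are uniform in $\delta$, in the system satisfying \eqref{tol}, and in the mean defined next. The notation $O(\delta^\infty)$ means $O(\delta^N)$ for every $N$.

\begin{defn}
A $C^2$ function $F(s,\ell)$ is \emph{admissible} if it is bounded below and $s\partial_sF,\partial_1F,\dots,\partial_nF$ are bounded, with bounds that may depend on $\delta$. For bounded Borel $\Phi$, let
$$\mathfrak p(\Phi)=\inf\{r\in\R:\ \Phi+\op F\le r\text{ for some admissible }F\}.$$
A \emph{mean} is a linear functional $\av{\cdot}$ on bounded Borel functions such that $\av\Phi\le\mathfrak p(\Phi)$ for all $\Phi$.
\end{defn}

The next four lemmas are proved in Appendix \ref{apB}. The first is a version of the familiar duality between time averages and Lyapunov functions.

\begin{lm}\label{lm1}
For every bounded Borel $\Phi$, some mean satisfies $\av\Phi=\mathfrak p(\Phi)$, and
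$$\limsup_{T\to\infty}\frac1T\int_0^T\Phi(S(t),\ell(t))dt\le\mathfrak p(\Phi)\quad\text{a.s.}$$
Every mean is positive and has $\av1=1$, so it obeys H\"older's inequality. If $\Phi\ge\op F$ for an admissible $F$, then $\av\Phi\ge0$.
\end{lm}

To keep track of cancellations, define
$$\T h=-bh-\kappa\delta s^2h',\qquad \op_0h=-\T h'=bh'+\kappa\delta s^2h'',\qquad R_j=\T^j1 .$$
In the ring $\R[[u,\delta]]$ of formal power series, give $u$ order $1$ and $\delta$ order $2$. Let $\N_r$ consist of the series whose monomials all have order at least $r$. A function $h(s,\delta)$ on $|u|\le\frac12$ has a given series as its \emph{expansion} if, for each $r$, it differs by $O(\omega^r)$ from the sum of the terms of order less than $r$. We use the same symbol for a function and its expansion.

\begin{lm}\label{lm2}
Each series has a unique representation $h=\sum_{d,j\ge0}h_{dj}\delta^dR_j$, and $h\in\N_r$ if and only if $h_{dj}=0$ for $2d+j<r$. Let
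$$\F_k=\{h:\ h_{dj}=0\text{ for }d+j<k\}\subset\N_k .$$
Then, for $j\ge1$, the following hold.
\begin{enumerate}
\item[{\rm(1)}] $\F_j$ is an ideal, $R_j'\in\F_{j-1}$, and $R_j'-j\beta R_{j-1}\in\N_j$.
\item[{\rm(2)}] $\op_0R_j+j\beta R_j\in\F_j\cap\N_{j+1}$.
\item[{\rm(3)}] The coefficient of $\delta^jR_0$ in $u^jR_j$ is $j!\,\kappa^j$.
\item[{\rm(4)}] $\mu_i=1+O(\delta)$ and $g_i\in\N_1$. There is an $n\times n$ matrix $\Gamma=\Gamma(\delta)$, polynomial in $\delta$, such that for $1\leq k\leq n$ and $|I|=k$,
\begin{equation}\label{minor}
\det(\Gamma_{il}(0))_{i\in I,\,1\le l\le k}=\beta^{-k(k+1)/2}\det(v_{il})_{i\in I,\,1\le l\le k},
\end{equation}
and such that $H=\Gamma^{-1}g$ satisfies $H_k-R_k\in\F_{n+1}$.
\end{enumerate}
\end{lm}

Let $\OO=\{\ell:|B-1|\le\frac12\}$. Fix a smooth function $\rho(s,B)\in[0,1]$ that equals $1$ when $|u|\vee|B-1|\le\frac14$ and vanishes when $|u|\vee|B-1|\ge\frac12$.

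\begin{lm}\label{lm3}
We have $\av{1-\rho}=O(\delta^\infty)$, and for every integer $N\ge1$,
$$\av{\rho\,\omega^{2N}}=O(\delta^N),\qquad \av{\rho M_0^{2N}}=O(\delta^{2N}).$$
If a smooth function $F$ and its derivatives in $(s,\ell)$ up to order two are bounded on the support of $\rho$ by a power of $1/\delta$, then
\begin{equation}\label{stat}
\av{\rho\,\op F}=O(\delta^\infty).
\end{equation}
\end{lm}

The modes are $\xi=\Gamma^{-1}\ell$. By \eqref{gen}, the drift of $\xi_k$ is $H_k(s)+O(\delta^n)$. Write $\xi_{>k}=(\xi_{k+1},\dots,\xi_n)$. The first assertion below is a uniform variant of the generalized Birch theorem; compare \cite{MR}.

\begin{lm}\label{lm4}
Let $1\le k\le k_*$. For each $\xi\in\R^n$ there is a unique $\xi^{(k)}$ with $\xi^{(k)}_{>k}=\xi_{>k}$ whose abundance vector $y^{(k)}$ lies in $P_k$. It is a smooth function of $\xi_{>k}$, and its derivatives of each positive order are bounded uniformly in $\delta$. Put
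$$y^{(0)}=y,\qquad e_k=\xi_k-\xi^{(k)}_k,\qquad z_k=\tanh e_k .$$
Then
\begin{gather}
|\xi-\xi^{(k)}|\le C\sum_{j\le k}|e_j|\ \text{ on }\R^n,\qquad |y-y^{(k)}|\le C\sum_{j\le k}|z_j|\ \text{ on }\OO,\label{near}\\
M_{k-1}(y^{(k-1)})\,z_k\ge cz_k^2 .\label{mono}
\end{gather}
\end{lm}

We shall prove by induction on $j\le k_*$ that
\begin{equation}\label{ind}
\av{z_j^{2N}}=O(\delta^{2N})\quad\text{for every integer }N\ge1 .
\end{equation}
Fix $k$ with $2\le k\le(k_*+1)\wedge n$, and suppose that \eqref{ind} holds for $j<k$. Then
$$Q=1+\delta^{-1}\sum_{j<k}|z_j|$$
satisfies $\av{Q^N}=O(1)$ for all $N$. Let $w(\ell)$ be a bounded Borel weight, with $\delta^{N_0}\le w\le C$ for some $N_0$. Fix $p>1$ and put $\Lambda=\av{w^p}^{1/p}$. Let $\G$ be the class of smooth functions $G(\ell)$, depending on $\delta$, such that for every multi-index $\alpha$ there are $C_\alpha,N_\alpha$ with
$$|\partial^\alpha G|\le C_\alpha\,\delta^{-|\alpha|}\,w\,Q^{N_\alpha}\quad\text{on }\OO .$$
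This class is preserved by $\delta\partial_i$ and by multiplication by functions that are bounded on $\OO$ together with each of their derivatives, such as the $M_l$. It is also preserved by multiplication by $M_l/\delta$ for $l\le k-2$. Indeed, $M_l(y^{(k-1)})=0$, so $|M_l|\le C\delta Q$ on $\OO$ by \eqref{near}. Finally, H\"older's inequality and Lemma \ref{lm3} give
\begin{equation}\label{crude}
\av{\rho\,\omega^rwQ^N}=O(\delta^{r/2}\Lambda)\qquad\text{for all }r,N\ge0 .
\end{equation}

\begin{prop}\label{pr1}
In this setting, every $G\in\G$ satisfies
\begin{align}
\av{\rho hG}&=O(\delta^k\Lambda)\quad\text{if $h$ has an expansion in }\F_{k+1},\label{av1}\\
\av{\rho R_kG}&=-(k-1)!\,(\kappa\delta)^{k-1}\av{\rho\,\vartheta_kM_{k-1}G}+O(\delta^k\Lambda).\label{av2}
\end{align}
Here $\vartheta_k=1$ for $k\ge3$ and $\vartheta_2=\beta/\sum_iy_iv_{i1}$. In particular, $c\le\vartheta_k\le C$ on $\OO$.
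\end{prop}

\begin{proof}
Steps 1--3 treat $k\ge3$, and Step 4 treats $k=2$. Write $A_j(G)=\av{\rho R_jG}$.

\medskip\noindent{\bf Step 1:} A recursion. For $j\ge1$, apply \eqref{stat} to $F=\delta R_jG$. By \eqref{tol} and \eqref{crude}, the errors in $a$ and $\hat g_i$, and the terms $\delta\sigma_i^2R_j\partial_i^2G$, contribute $O(\delta^n\Lambda)$. Hence
\begin{equation}\label{rec}
j\beta A_j(G)=\Big\langle\rho\Big[(\op_0R_j+j\beta R_j)G+\sum_ig_iR_j\,\delta\partial_iG-\sum_{l<2k}u^lR_j'M_lG\Big]\Big\rangle+O(\delta^k\Lambda).
\end{equation}
For $l\le k-2$, write $u^lR_j'M_lG=(\delta u^lR_j')(M_lG/\delta)$. By Lemma \ref{lm2}, each term in the bracket is then of the form $h\widetilde G$, where $\widetilde G\in\G$ and either
\begin{enumerate}
\item[(a)] $h\in\F_j\cap\N_{j+1}$, or
\item[(b)] $h=u^lR_j'$ with $l\ge k-1$, so that $h\in\N_{j+k-2}\subset\N_{j+1}$.
\end{enumerate}
Expand each $h$ in the functions $\delta^dR_m$, with a remainder $O(\omega^{2k})$. By \eqref{crude}, the right side of \eqref{rec} becomes $O(\delta^k\Lambda)$ plus a finite sum of terms
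\begin{equation}\label{terms}
\delta^dA_m(\widetilde G),\qquad \widetilde G\in\G,\quad 2d+m\ge j+1 .
\end{equation}

\medskip\noindent{\bf Step 2:} Counting powers. Define $\tau(m)=m$ for $m<k$, $\tau(k)=k-1$, and $\tau(m)=k$ for $m>k$. We claim that every term \eqref{terms} satisfies
\begin{equation}\label{count}
d+\tau(m)\ge j\wedge k,
\end{equation}
with one exception: the term of type (b) with $j=k$, $l=k-1$, $m=0$, $d=k-1$.

In case (a) we have $d+m\ge j$. This gives \eqref{count} if $m<k$, and the case $m>k$ is immediate. If $m=k$, then either $j\le k-1=\tau(k)$, or $j\ge k$ and \eqref{terms} forces $d\ge1$.

In case (b) we have $2d+m\ge j+k-2$. Since $k\ge3$, we also have $\tau(m)\ge k\wedge\frac{m+1}2$ for $m\ge1$. Therefore, unless $m=0$ and $2d=j+k-2$,
$$d+\tau(m)\ge k\wedge\frac{j+k-1}2\ge(j\wedge k)-\frac12 .$$
The left side is an integer, so \eqref{count} follows. If $m=0$ and $2d=j+k-2$, then $l=k-1$ and $j-k$ is even. Thus $d\ge j\wedge k$ unless $j=k$. This proves the claim. Note that all terms, including the exceptional one, satisfy $d+\tau(m)\ge\tau(j)$.

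\medskip\noindent{\bf Step 3:} Iteration. We show by induction on $r\ge0$ that
\begin{equation}\label{boot}
A_j(G)=O\big(\delta^{\tau(j)\wedge\frac{j+r}2}\Lambda\big)\quad\text{for all }j\ge0,\ G\in\G .
\end{equation}
For $r=0$, and for $j=0$, this follows from \eqref{crude}. If it holds for $r$, each term \eqref{terms} is $O(\delta^\gamma\Lambda)$ with
$$\gamma=(d+\tau(m))\wedge\frac{2d+m+r}2\ge\tau(j)\wedge\frac{j+r+1}2 .$$
Since $\tau(j)\le k$, this proves \eqref{boot} for $r+1$. Taking $r=2k$ gives $A_j(G)=O(\delta^{\tau(j)}\Lambda)$.

Now $d+j\ge k+1$ implies $d+\tau(j)\ge k$, which proves \eqref{av1}. Next use \eqref{rec} with $j=k$. By \eqref{count}, every term other than the exceptional one is $O(\delta^k\Lambda)$. Since $u^{k-1}R_k'-k\beta u^{k-1}R_{k-1}\in\N_{2k-1}$, Lemma \ref{lm2}(3) shows that the exceptional term is
$$-k\beta\,(k-1)!\,(\kappa\delta)^{k-1}A_0(M_{k-1}G).$$
This proves \eqref{av2}.

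\medskip\noindent{\bf Step 4:} The case $k=2$. Put $\widetilde\beta=\sum_iy_iv_{i1}=\beta+M_1$. On the support of $\rho$,
$$a=-\widetilde\beta u-\delta\Big(1+\frac{M_0}\delta\Big)-u^2\sum_iy_iv_{i2}+O(\omega^3),\qquad g_i=v_{i1}u+O(\omega^2).$$
Apply \eqref{stat} to $\delta u^jG/\widetilde\beta$ for $j=1,2,3$. For suitable $G_1,G_2\in\G$, we get
$$j\av{\rho u^jG}=j(j-1)\kappa\delta\big\langle\rho u^{j-2}G/\widetilde\beta\big\rangle+\av{\rho u^{j+1}G_1}+\delta\av{\rho u^{j-1}G_2}+O\big(\delta^{2\wedge\frac{j+2}2}\Lambda\big),$$
where the first term on the right is absent for $j=1$. With \eqref{crude}, the case $j=1$ gives $\av{\rho uG}=O(\delta\Lambda)$ for all $G\in\G$. The case $j=3$ then gives $\av{\rho u^3G}=O(\delta^2\Lambda)$. The only monomials of order three are $\delta u$ and $u^3$, so \eqref{av1} holds for all $h\in\N_3\supset\F_3$. Finally, $j=2$ gives
$$\av{\rho u^2G}=\kappa\delta\big\langle\rho G/\widetilde\beta\big\rangle+O(\delta^2\Lambda).$$
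Since $R_2-(\beta^2u^2-\kappa\beta\delta)\in\N_3$, we obtain \eqref{av2}.
\end{proof}

\begin{prop}\label{pr2}
Estimate \eqref{ind} holds for all $j\le k_*$.
\end{prop}

\begin{proof}
By \eqref{mono}, $|z_1|\le C|M_0|$, so Lemma \ref{lm3} settles $j=1$. Let $2\le k\le k_*$ and assume \eqref{ind} for $j<k$. Given $N$, choose
$$w=(\delta+|z_k|)^{2N-1},\qquad p=\frac{2N}{2N-1},\qquad F=\int_0^{e_k}\tanh^{2N-1}r\,dr\ge0 .$$
By Lemma \ref{lm4}, $F$ is admissible, $\op F=O(1)$, and the functions $G_l=z_k^{2N-1}\,\partial e_k/\partial\xi_l$ belong to $\G$. The second derivatives of $F$ are $O(w/\delta)$. Since $e_k-\xi_k$ depends only on $\xi_{>k}$,
$$\op F=H_kz_k^{2N-1}+\sum_{l>k}H_lG_l+O(\delta^nw).$$
Both $H_k-R_k$ and $H_l$, $l>k$, lie in $\F_{k+1}$. Lemmas \ref{lm1} and \ref{lm3} and Proposition \ref{pr1} yield
$$0\le\av{\op F}=-(k-1)!\,(\kappa\delta)^{k-1}\av{\rho\,\vartheta_kM_{k-1}z_k^{2N-1}}+O(\delta^k\Lambda).$$
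By \eqref{near} and \eqref{mono}, $\vartheta_kM_{k-1}z_k^{2N-1}\ge cz_k^{2N}-C\delta Qw$ on $\OO$. Hence $\av{z_k^{2N}}\le C\delta\Lambda$. Because $\Lambda\ge\delta^{2N-1}$, it follows that
$$\Lambda^p=\av{(\delta+|z_k|)^{2N}}\le C\delta\Lambda .$$
Thus $\Lambda\le C\delta^{2N-1}$, which gives \eqref{ind} for $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the case $k_*=n$]
Here $y^{(n)}=q$. Proposition \ref{pr2}, Lemma \ref{lm3}, and \eqref{near} give $\av{(|y-q|\wedge1)^p}=O(\delta^p)$. Since $x_i/S_0=y_i/\mu_i$ and $\mu_i=1+O(\delta)$, Lemma \ref{lm1} implies \eqref{conc}.

For coexistence we use \cite[Theorem 6.1]{MT}. It states that a nonexplosive diffusion converges exponentially in total variation to an invariant probability measure if every compact set is petite for some skeleton chain and $\op V\le C-cV$ for some $V\ge0$ with compact sublevel sets. In verifying these conditions, constants may depend on the system.

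\medskip\noindent{\bf Step 1:} The Lyapunov function. The set
$$\K=\{|u|\le\tfrac12,\ |y-q|\le\tfrac12\min_iq_i\}$$
is compact in $\R^{n+1,\circ}_+$. For small $\delta$, the estimates above and Lemma \ref{lm1} give $\mathfrak p(\1_{\K^c})<\frac12$. So some admissible $F$ has $\op F\le-\frac12$ outside $\K$. The function $F_0=\sum_i(1+\ell_i^2)^{1/2}$ is admissible and $\op F_0$ is bounded. For small $\eps_1>0$, the function $\widetilde F=F+\eps_1F_0$ therefore has $\op\widetilde F\le-\frac14$ outside $\K$. By admissibility,
$$\op e^{\eps_2\widetilde F}\le\eps_2e^{\eps_2\widetilde F}(\op\widetilde F+C\eps_2).$$
For small $\eps_2>0$, the function $V=e^{\eps_2\widetilde F}+U$ has the required properties by Theorem \ref{thm0}.

\medskip\noindent{\bf Step 2:} The origin is interior to the convex hull of $\{\hat g(s):s>0\}$. Let $h_k(r)=(\beta r-\kappa\partial_r)^k1$. For fixed $r\in\R$, Lemma \ref{lm2}(4) gives
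$$\lim_{\delta\to0}\delta^{-k/2}\big(\Gamma^{-1}\hat g(1+r\sqrt\delta)\big)_k=h_k(r),\qquad 1\le k\le n,$$
uniformly over \eqref{tol}. The polynomial $h_k$ has degree $k$ and has mean zero under the centered normal law of variance $\kappa/\beta$. Thus no nontrivial linear combination of $h_1,\dots,h_n$ is nonnegative on $\R$. By separation, the origin is interior to the convex hull of finitely many points $(h_k(r))_{k\le n}$. This property is stable under small perturbations of the points, which proves the claim for small $\delta$.

\medskip\noindent{\bf Step 3:} Compact sets are petite. Use the coordinates $(\ln s,\ell)$, in which the noise is additive. The iterated brackets of $\partial_{\ln s}$ with the drift have $\ell$-components $\partial_{\ln s}^j\hat g$, $j\ge1$. These span $\R^n$ at every point. Otherwise analyticity would confine $\hat g$ to an affine hyperplane, contrary to Step 2. Thus the parabolic H\"ormander condition holds everywhere. Under this condition the transition probability has a density that is jointly continuous in the initial and final points \cite{IK}. Hence there are nonempty open sets $O,O'$ with $P(1,s,x,\cdot)\ge c\,\mathrm{Leb}(\cdot\cap O')$ for all $(s,x)\in O$.

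Fix $(s',\ell')\in O$ and a compact set of initial values $(s,\ell)$. For a large integer $T$, all the vectors $(\ell'-\ell)/T$ lie in the convex hull of Step 2. So there is a positive step function $s(t)$ with $\int_0^T\hat g(s(t))dt=\ell'-\ell$. Approximate it by a smooth positive path from $s$ to $s'$. Because $\sigma_0>0$, this path is realized by replacing $W_0$ by a suitable $C^1$ function and $W_1,\dots,W_n$ by zero. The resulting trajectory ends in $O$. Solutions depend continuously on additive noise, and Wiener measure has full support, so $P(T,s,x,O)>0$. This probability is lower semicontinuous in $(s,x)$, hence bounded below on the compact set. The set is therefore petite for the skeleton with step $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the case $k_*<n$]
Write $k=k_*$, and let $\varsigma\in\{-1,1\}$ be the sign of $M_k$ on $P_k$.

\medskip\noindent{\bf Step 1:} The linear program. A vertex $\bar y$ of $P_k$ has at most $k$ positive entries, and so exactly $k$ by Assumption \ref{a2}(2). Let $I$ be its support. For $j\notin I$, with row $j$ placed last, set
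$$\gamma_j^I=\frac{\det(v_{il})_{i\in I\cup\{j\},\,0\le l\le k}}{\det(v_{il})_{i\in I,\,0\le l<k}},\qquad
\widetilde\gamma_j^I=\frac{\det(\Gamma_{il})_{i\in I\cup\{j\},\,1\le l\le k+1}}{\det(\Gamma_{il})_{i\in I,\,1\le l\le k}} .$$
By Assumption \ref{a2}(1) and \eqref{minor}, these two numbers have the same sign and are bounded away from zero. Eliminating $(y_i)_{i\in I}$ and $(\xi_1,\dots,\xi_k)$, respectively, we obtain
\begin{align}
M_k(y)-M_k(\bar y)&=\sum_{j\notin I}\gamma_j^Iy_j\qquad\text{for }y\in P_k,\label{cost}\\
\ell_j&=\widetilde\gamma_j^I\xi_{k+1}+O\Big(\max_{i\in I}|\ell_i|+|\xi_{>k+1}|\Big)\qquad\text{for }\ell=\Gamma\xi.\label{elim}
\end{align}
At a vertex, any single $y_j$, $j\notin I$, can be raised within $P_k$ by adjusting the entries in $I$. Hence $\bar y$ solves \eqref{lp} if and only if $\varsigma\gamma_j^I>0$ for all $j\notin I$. By \eqref{cost}, it is then the only solution.

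\medskip\noindent{\bf Step 2:} The drift of the slow modes. By Proposition \ref{pr2}, we may apply Proposition \ref{pr1} at level $k+1$ with $w=G=1$. By \eqref{near}, $\varsigma M_k\ge c-C\delta Q$ on $\OO$. Therefore
$$\varsigma\av{H_{k+1}}\le-c\delta^k,\qquad \av{H_l}=O(\delta^{k+1})\quad\text{for }l>k+1 .$$
The drift of $\xi_l$ is $H_l+O(\delta^{k+1})$, and its martingale part is $o(t)$. By Lemma \ref{lm1}, almost surely for all large $t$,
\begin{equation}\label{slope}
\varsigma\xi_{k+1}(t)\le-c\delta^kt,\qquad|\xi_{>k+1}(t)|\le C\delta^{k+1}t .
\end{equation}

\medskip\noindent{\bf Step 3:} Extinction. Call $t$ \emph{good} if $|e_j(t)|\le1$ for all $j\le k$. By Proposition \ref{pr2} and Lemma \ref{lm1}, the other times almost surely have upper density at most $C\delta^{k+1}$.

Let $t$ be large and good. The point $y^{(k)}(t)$ is a convex combination of the finitely many vertices of $P_k$. So for the support $I$ of some vertex, $c\le y_i^{(k)}(t)\le1$ for all $i\in I$. Applying \eqref{elim} to $\xi^{(k)}(t)$ gives
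$$0\ge\ln y_j^{(k)}(t)=\widetilde\gamma_j^I\xi_{k+1}(t)+O(1+\delta^{k+1}t),\qquad j\notin I .$$
In view of \eqref{slope}, this forces $\varsigma\widetilde\gamma_j^I>0$ for all $j\notin I$. By Step 1, $I$ is the support of $y^*$. Using \eqref{near}, we conclude that $\ell_j(t)\le-c\delta^kt$ for $j\notin I$.

For an arbitrary large $t$, there is a good time $t'\in[(1-2C\delta^{k+1})t,t]$. The drift of $\ell_j$ is bounded, so $\ell_j(t)\le\ell_j(t')+O(\delta^{k+1}t)+o(t)$. This proves \eqref{ext}. Finally, Assumption \ref{a2}(1) and \eqref{near} give, on $\OO$,
$$|y-y^*|\le C\sum_{l<k}|M_l(y)|+C\sum_{j\notin I}y_j\le C\sum_{j\le k}|z_j|+C\sum_{j\notin I}y_j .$$
Thus \eqref{conc} follows from \eqref{ext}, Proposition \ref{pr2}, and Lemmas \ref{lm1} and \ref{lm3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
A change of time makes $D=1$. Take distinct $K_i$, the functions $\varphi_i$ of Example \ref{ex1}, and a positive $q$ satisfying Assumption \ref{a2}. For $S_0>1/\delta_0$, put $m_i=(1+K_i)\mu_i$. A Monod function depends continuously on its parameters in the supremum norm. Hence \eqref{tol} holds on a neighborhood of $(m_i,K_i)_{i\le n}$ when $|D_i-1|$ and $\sigma_i$ are small, and Theorem \ref{main} gives the second assertion. Multiplying $S$, $X_i$, $S_0$, and $K_i$ by a common constant preserves \eqref{sde} and all its other parameters. This gives the first assertion for every $S_0>0$.
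\end{proof}

\section{Concluding Remarks}\label{sec:con}
No bound on the number of coexisting species holds in the stochastic Monod chemostat, at any positive noise intensity. The communities obtained are closely matched, however. Their break-even concentrations differ by $O(\delta)$, the parameter tolerance we guarantee is $\delta^n$, and the slowest effective drift has order $\delta^{n-1}$. The theorems therefore do not say that a randomly chosen large community is likely to coexist.

Three cases are left open. The vectors $q$ excluded by Assumption \ref{a2}(2) include those on the threshold, which are analogous to the critical case of \cite{NNY}. The intensities $\sigma_1,\dots,\sigma_n$ must be small here, although $\sigma_0$ is arbitrary. Finally, regime switching would call for a different family $R_j$, adapted to the switching chain.

\appendix
\section{Proof of Theorem \ref{thm0}}\label{apA}
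Let $\check D=\min\{D,D_1,\dots,D_n\}$, and let $L$ be a common Lipschitz constant of the $f_i$. Then
$$\op\Big(s+\sum_ix_i\Big)\le DS_0-\check D\Big(s+\sum_ix_i\Big),\qquad
\op(-\ln s)\le-\frac{DS_0}s+D+\kappa+L\sum_ix_i .$$
For $c_0\ge1\vee(2L/\check D)$, we get $U\ge1$ and $\op U\le C-\check DU/2$. The function $V=U+\sum_i(1+\ln^2x_i)^{1/2}$ has compact sublevel sets in $\R^{n+1,\circ}_+$, and $\op V$ is bounded above. The coefficients are locally Lipschitz, so Khasminskii's test gives a unique global solution in $\R^{n+1,\circ}_+$. It also bounds the probability of leaving a large sublevel set before a given time, uniformly over compact sets of initial values. The Markov--Feller property follows by localization. \qed

\section{Proofs of the Lemmas in Section \ref{sec:pf}}\label{apB}

\begin{proof}[Proof of Lemma \ref{lm1}]
For admissible $F$, the martingale in It\^o's formula has quadratic variation $O(T)$, so it is $o(T)$ almost surely. Since $F$ is bounded below, $\liminf_TT^{-1}\int_0^T\op F\,dt\ge0$. This proves the bound on time averages, and it shows that $\inf\Phi\le\mathfrak p(\Phi)$. Taking $F=0$ gives $\mathfrak p(\Phi)\le\sup\Phi$. Admissible functions form a convex cone, so $\mathfrak p$ is sublinear. The Hahn--Banach theorem now provides a mean attaining $\mathfrak p(\Phi)$. Applying $\av\Phi\le\sup\Phi$ to $\pm\Phi$ gives positivity and $\av1=1$. Finally, $\Phi\ge\op F$ implies $\av{-\Phi}\le\mathfrak p(-\Phi)\le0$.
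\end{proof}

\begin{proof}[Proof of Lemma \ref{lm2}]
The operator $\T$ maps $\N_r$ into $\N_{r+1}$, and its leading part is $\beta u-\kappa\delta\partial_u$. Thus $R_j\in\N_j$, and its part of order $j$ is $(\beta u-\kappa\delta\partial_u)^j1$, which has degree $j$ in $u$. The leading parts of $\delta^dR_j$ with $2d+j=r$ therefore form a basis of the homogeneous polynomials of order $r$. This proves the first assertion. By definition, $\T$ and multiplication by $\delta$ both map $\F_{j-1}$ into $\F_j$. We use the identities
\begin{equation}\label{comm}
\psi\,\T h=\T(\psi h)+\kappa\delta s^2\psi'h,\qquad(\T h)'=\T h'-b'h-2\kappa\delta sh' .
\end{equation}

(1) Take $h=R_{j-1}$ and argue by induction on $j$. The first identity gives $\psi R_j\in\F_j$ for every series $\psi$, so $\F_j$ is an ideal. The second gives $R_j'\in\F_{j-1}$ and, modulo $\N_j$,
$$R_j'\equiv\T R_{j-1}'+\beta R_{j-1}\equiv j\beta R_{j-1}.$$

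(2) We have $\op_0R_j+j\beta R_j=-\T(R_j'-j\beta R_{j-1})$, so (1) applies.

(3) A series $\T h$ has no $R_0$ component. By \eqref{comm}, $u^jR_j$ and $j\kappa\delta s^2u^{j-1}R_{j-1}$ have the same $R_0$ component. Replacing $s^2$ by $1$ changes only terms in $\N_{2j+1}$, and the claim follows by induction.

(4) The density of $\pi_\delta$ is proportional to $s^{-2-1/\kappa}e^{-\Psi(s)/\delta}$, where
$$\Psi(s)=\int_1^s\frac{\sum_iq_i\varphi_i(r)-1}{\kappa r^2}dr$$
lies between two positive multiples of $u^2$ on $J$. Hence $\pi_\delta(\omega^r)=O(\delta^{r/2})$, and the density $\varpi$ is exponentially small at the endpoints of $J$. Since $(\T h)\varpi=-(\kappa\delta s^2h\varpi)'$, we have $\pi_\delta(R_j)=O(\delta^\infty)$ for $j\ge1$. Thus the expansion of $\pi_\delta(\varphi_i)$ is the $R_0$ component of $\varphi_i$, a series in $\delta$ with constant term $1$. It follows that $\mu_i=1+O(\delta)$ and
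$$g_i=\mu_i\big(\varphi_i-\pi_\delta(\varphi_i)\big)=\sum_{j\ge1}\widehat\Gamma_{ij}(\delta)R_j,\qquad\widehat\Gamma_{ij}\in\R[[\delta]] .$$
For $j\le n$, let $\Gamma_{ij}$ be $\widehat\Gamma_{ij}$ truncated after $\delta^n$. Then $g_i-\sum_{j\le n}\Gamma_{ij}R_j\in\F_{n+1}$. At $\delta=0$ we have $g_i=\sum_{l\ge1}v_{il}u^l$ and $R_j=(\beta u+\cdots)^j$. So $(v_{il})_{1\le l\le n}$ equals $\Gamma(0)$ times an upper triangular matrix with diagonal $\beta,\beta^2,\dots,\beta^n$. This gives \eqref{minor}. In particular $\Gamma(0)$ is invertible, and $H_k-R_k\in\F_{n+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm3}]
For $0<\eta<1$, let
$$E_1(\eta)=\{B\le1-\eta\},\quad E_2(\eta)=\{s\ge1+\eta\},\quad E_3(\eta)=\{B\ge1+\eta\},\quad E_4(\eta)=\{s\le1-\eta\}.$$
We show, for $j=1,2,3,4$ in this order, that $\langle\1_{E_j(\eta)}\rangle=O(\delta^\infty)$ for every $\eta$. Fix $\eta<\eta_1<1$. Let $\chi\in[0,1]$ be a smooth function of the variable defining $E_j$, equal to $1$ on $E_j(\eta_1)$ and to $0$ outside $E_j(\eta)$. It suffices to find an admissible $F$ with
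\begin{equation}\label{tail}
\op F\le-c\chi+C\delta\1_{E_j(\eta)}+C\1_{E'},
\end{equation}
where $E'$ is empty or is a set already treated. Indeed, Lemma \ref{lm1} then gives
$$\langle\1_{E_j(\eta_1)}\rangle\le C\delta\langle\1_{E_j(\eta)}\rangle+O(\delta^\infty),$$
and we iterate along $N$ thresholds between $\eta_1/2$ and $\eta_1$.

Put $\bar g=B^{-1}\sum_iy_i(\varphi_i(s)-1)$. It is bounded and has the sign of $u$. Uniformly in $y$, it tends to $0$ as $u\to0$ and is bounded away from $0$ when $u$ is. From \eqref{gen} and \eqref{drift}, we have $a\le1$ and
$$a=1-\delta s-B\big(1+\bar g+O(\delta)\big),\qquad
\op\psi(B)=B\psi'(B)\big(\bar g+O(\delta)\big)+O(\delta)B^2|\psi''(B)| .$$
Below, $\eta'>0$ is small depending on $\eta$, and $C_0$ is large.

\emph{The set $E_1$.} Take a smooth nonincreasing $h$ on $\R_+$ with $h'\le-1$ on $[0,1+\eta']$ and $h=0$ on $[1+2\eta',\infty)$. Let $F=\int_B^\infty\chi(r)\,dr/r+C_0\delta\chi(B)h(s)$. Then
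$$\op F=\chi\,(-\bar g+C_0ah')+O(\delta)\1_{E_1(\eta)} .$$
We have $a\ge c$ where $\chi h'\ne0$, and $\bar g\ge c$ for $s>1+\eta'$. So \eqref{tail} holds with $E'=\emptyset$.

\emph{The set $E_2$.} Let $F=\delta\int_0^s\chi(r)(1+\delta r)^{-1}dr$. Then
$$\op F\le\frac{a\chi}{1+\delta s}+C\delta\1_{E_2(\eta)} .$$
On $E_2(\eta)\setminus E_1(\eta')$ we have $a\le-c(1+\delta s)$. So \eqref{tail} holds with $E'=E_1(\eta')$.

\emph{The set $E_3$.} Take a smooth nondecreasing $h$ that vanishes on $[0,1-2\eta']$, is constant on $[3,\infty)$, and has $h'\ge1$ on $[1-\eta',\frac32]$. Let $F=\int_0^B\chi(r)\,dr/r+C_0\delta\chi(B)h(s)$. Then
$$\op F=\chi\,(\bar g+C_0ah')+O(\delta)\1_{E_3(\eta)} .$$
We have $a\le-c$ where $\chi h'\ne0$, and $\bar g\le-c$ for $s<1-\eta'$. So \eqref{tail} holds with $E'=E_2(\frac12)$.

\emph{The set $E_4$.} Let $F=\delta\chi_1(B)\int_s^\infty\chi(r)\,dr$, where the smooth cutoff $\chi_1$ equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Then $\op F=-a\chi_1\chi+O(\delta)\1_{E_4(\eta)}$. The product $a\chi_1\chi$ is bounded, and $a\ge c$ on $E_4(\eta)\setminus E_3(\eta')$. So \eqref{tail} holds with $E'=E_3(\eta')$.

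It follows that $\av{1-\rho}=O(\delta^\infty)$. For $F$ as in \eqref{stat}, both $\rho F$ and $-\rho F$ are admissible and $\op(\rho F)$ is bounded. Hence $\av{\op(\rho F)}=0$. The difference $\op(\rho F)-\rho\op F$ is bounded by a power of $1/\delta$ and vanishes outside $\bigcup_jE_j(\frac14)$. This proves \eqref{stat}.

For the moment bounds, let $Z=\delta(s+\sum_ix_i)-1$. On the support of $\rho$, we have $Z=M_0+O(\delta)$ and $\op Z=-Z+O(\delta^n)$, and the quadratic variation of $Z$ grows at rate $O(\delta^2)$. By Young's inequality,
$$\op Z^{2N}\le-NZ^{2N}+C\delta^{2N}.$$
So \eqref{stat} gives $\av{\rho M_0^{2N}}=O(\delta^{2N})$. On the same set, $ua\le-cu^2+C|u|(|M_0|+\delta)$, and therefore
$$\delta\op u^{2N}\le-cu^{2N}+C(M_0^{2N}+\delta^N).$$
Another use of \eqref{stat} gives $\av{\rho u^{2N}}=O(\delta^N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm4}]
Put $\Delta_0=1$. By the Cauchy--Binet formula,
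$$\Delta_k(y):=\det\Big(\frac{\partial M_{l-1}}{\partial\xi_j}\Big)_{l,j\le k}
=\det\Big(\sum_iv_{i,l-1}\,y_i\,\Gamma_{ij}\Big)_{l,j\le k}=\sum_{|I|=k}c_I\prod_{i\in I}y_i .$$
Assumption \ref{a2}(1) and \eqref{minor} give $c\le c_I\le C$. Each point of the compact set $P_k$ has at least $k$ positive entries, so $\Delta_k\ge c$ on $P_k$. Moreover, $P_k$ contains a positive vector: raise the zero entries of any point slightly and compensate on $k$ positive entries.

Let $\Sigma_k=\{\xi:y\in P_k\}$ and $\Sigma_0=\R^n$. The set $\Sigma_k$ is nonempty and closed. It is connected, being homeomorphic to the convex set of positive points of $P_k$. By the implicit function theorem, it is locally a graph over $\xi_{>k}$. By Cramer's rule, the slopes are polynomials in $y$ divided by $\Delta_k(y)$, so they are uniformly bounded. Since $\Sigma_k$ is closed, every smooth path in $\R^{n-k}$ lifts to $\Sigma_k$ from any point above its starting point. The projection $\Sigma_k\to\R^{n-k}$ is thus a covering, and hence a diffeomorphism. This defines $\xi^{(k)}$. Along $\Sigma_k$, a derivative of $y_i$ is $y_i$ times an affine function of the slopes. By induction, every higher derivative of $\xi^{(k)}$ is a polynomial in $y$ with bounded coefficients, divided by a power of $\Delta_k(y)$. It is therefore bounded.

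Put $\xi^{(0)}=\xi$. The points $\xi^{(k-1)}$ and $\xi^{(k)}$ lie on the curve in $\Sigma_{k-1}$ along which $\xi_{>k}$ is fixed. This curve is a uniformly Lipschitz graph over $\xi_k$, and the two parameter values differ by $e_k$. Thus $|\xi^{(k-1)}-\xi^{(k)}|\le C|e_k|$, and summing gives the first bound in \eqref{near}. The second follows because $y$ and $y^{(k)}$ are bounded on $\OO$.

Along the same curve, the Schur complement formula gives
$$\frac{dM_{k-1}}{d\xi_k}=\frac{\Delta_k}{\Delta_{k-1}}>0,$$
and $M_{k-1}$ vanishes at $\xi^{(k)}$. Within parameter distance $1$ of $\xi^{(k)}$, each $y_i$ changes by a bounded factor, so this derivative is at least $c$. Hence $M_{k-1}(y^{(k-1)})$ has the sign of $e_k$ and has modulus at least $c(|e_k|\wedge1)$. This proves \eqref{mono}.
\end{proof}

\end{document}
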